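\documentclass[aps,pre,floatfix]{revtex4}
\usepackage[tbtags]{amsmath}
\usepackage{amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{prf}{\par\noindent\emph{Proof.} }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Entropies in continuous time: local time and a phase transition
at R\'enyi order one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint entropy of a coarse-grained noisy signal is determined in the limit
of vanishing sampling step $\tau$, for every R\'enyi order $q>0$. The signal is
an It\^o process, which need not be Gaussian, Markovian or stationary. The
information of the observed symbol sequence, multiplied by $\sqrt\tau$,
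converges to $\kappa$ times the local time of the path at the cell boundaries,
where $\kappa$ is universal and $2.9<\kappa<3$. This gives the Shannon entropy
with its exact prefactor. For $q<1$ the entropy grows like $1/\tau$ with a
universal coefficient. For $q>1$ it has a limit given by survival
probabilities. The transition takes place for $|q-1|$ of order $\sqrt\tau$, and
its scaling function and critical amplitude are derived. For analytic
deterministic flows the growth is at most logarithmic. Chaos and noise are
therefore separated by the law of growth at $q\le1$, but not by the finiteness
of the limit.
\end{abstract}

\maketitle

\section{Introduction}
A real signal $Y_s$ is turned into symbols by thresholds
$\Gamma=\{a_1<\dots<a_M\}$, which divide the line into $M+1$ cells, closed on
the left. Let $\omega_k$ be the cell of $Y_{k\tau}$. During a time $t$ one
observes the word $\omega=(\omega_0,\dots,\omega_{m-1})$ with
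$m=\lfloor t/\tau\rfloor$. Its information is the random variable
\beq
I(\tau,t)=-\ln P(\omega)\;,
\eeq
and the joint Shannon and R\'enyi entropies are
\beq
\label{eq:renyi}
H^{(1)}(\tau,t)=\E I\;,\qquad
H^{(q)}(\tau,t)=\frac{\ln\sum_\omega P(\omega)^q}{1-q}
=\frac{\ln\E e^{(1-q)I}}{1-q}\;.
\eeq
For $q=2$ the sum is often replaced by the correlation integral
\cite{grassberger}
\beq
\label{eq:corr}
\mathcal C(\epsilon,\tau,t)
=P\Big(\max_{k<m}|Y_{k\tau}-Y'_{k\tau}|\le\epsilon\Big)\;,
\eeq
where $Y'$ is an independent copy of $Y$.

Building on the $(\epsilon,\tau)$-entropies of Gaspard and Wang \cite{gaspard},
Holstein \cite{holstein} studied the limit $\tau\to0$ at finite $t$. From
numerical data at $q=2$ he proposed that the limit is finite for chaotic flows
and infinite for the Ornstein-Uhlenbeck process, whose entropy rate appeared to
diverge logarithmically. As a possible cause he named repeated crossings of the
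cell boundaries. Marco and Neuhoff \cite{marco} proved that $H^{(1)}$ diverges
for stationary processes which cross a threshold with positive probability. For
Gaussian processes and uniform cells they bounded the growth by means of the
conditional entropy of one symbol given its predecessor. For the
Ornstein-Uhlenbeck process this upper bound has the order
$\tau^{-1/2}\ln(1/\tau)$.

This paper gives the exact leading behaviour for all $q>0$ and for a general
class of noisy dynamics. Holstein's mechanism turns out to be correct at $q=1$,
where it produces a power law. At $q=2$ it produces no divergence.

Several known ideas enter. For a fixed transformation with infinite invariant
measure, the information is asymptotic to the Krengel entropy \cite{krengel}
times an occupation time, see Klimko and Sucheston \cite{klimko} and Aaronson
and Park (\cite{aaronson}, Propositions 4.1 and 6.1). By scaling, this theory
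is applicable to free Brownian motion with one threshold, and no novelty is
claimed for the convergence of $\sqrt\tau I$ in law in that case. It does not
cover dynamics without scale invariance, and it does not control the
exponential moments in eq.~(\ref{eq:renyi}). The convergence of crossing counts
and similar sums to local time is known from Aza\"{\i}s \cite{azais} and Jacod
\cite{jacod}; Lemma~\ref{lem:lln} is a version with the uniformity required
here. A singularity of R\'enyi entropies at $q=1$ is known for intermittent
maps \cite{szepfalusy}, and the picture behind the case $q<1$ is that of
pinning models \cite{fisher,giacomin}.

Sec.~\ref{sec:results} defines the universal constants and states the results,
which are derived in sec.~\ref{sec:proofs}. Sec.~\ref{sec:examples} treats the
Roessler, Lorenz and Ornstein-Uhlenbeck dynamics, and sec.~\ref{sec:concl}
concludes.

\section{From the signs of a random walk to the entropies of noise}
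\label{sec:results}
Let $B$ be a standard Brownian motion, started at $x$ under $P_x$. Let $\phi_u$
be the centred Gaussian density of variance $u$, and put $\sgn 0=+$. A word
$v\in\{+,-\}^K$ is called \emph{mixed} if it contains both signs. Its weight is
\beq
\mu_K(v)=\int_{-\infty}^{\infty}P_x\big(\sgn(B_0,\dots,B_{K-1})=v\big)\,dx\;.
\eeq
Lebesgue measure is invariant and reversible for $B$. Hence a word weighs no
more than any of its subwords. Since $\mu_2(+-)=(2\pi)^{-1/2}$ and
$\phi_1\le(2\pi)^{-1/2}$, mixed words satisfy
\beq
\label{eq:mu}
0<\mu_K(v)<1\;,\qquad \sum_{v\ \rm mixed}\mu_K(v)\le K\;,\qquad
\sup_xP_x\big(\sgn(B_1,\dots,B_K)=v\big)\le\frac{\mu_K(v)}{\sqrt{2\pi}}\;.
\eeq
Define
\beq
\kappa_K=-\frac1K\sum_{v\ \rm mixed}\mu_K(v)\ln\mu_K(v)\;,\qquad
z_K(q)=\sum_{v\ \rm mixed}\mu_K(v)^q\;.
\eeq

\begin{theorem}
\label{thm:const}
The limits $\kappa=\lim_K\kappa_K$ and $F(q)=\lim_KK^{-1}\ln(1+z_K(q))$,
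$0<q<1$, exist. They satisfy $2.9<\kappa<3$, $F(q)>0$ and
\beq
\label{eq:critical}
F(q)\sim\tfrac12\kappa^2(1-q)^2\qquad(q\uparrow1)\;.
\eeq
\end{theorem}

The signal has to be noisy only near the thresholds. Let $U$ be the set of
points at distance less than $r$ from $\Gamma$, where $r>0$ is so small that
the thresholds are more than $2r$ apart.

\medskip\noindent\textbf{Assumption (A).}
$Y$ is a continuous semimartingale in a filtration $(\cF_s)$, and
$1_U(Y_s)\,dY_s=1_U(Y_s)\,dZ_s$ with $dZ_s=b_s\,ds+\sigma_s\,dW_s$. Here $W$ is
a Brownian motion in this filtration, $b$ is progressive, $\sigma$ is adapted
and continuous, and
\beq
\label{eq:A}
|b_s|\le b_+\;,\qquad 0<\sigma_-\le\sigma_s\le\sigma_+\;,\qquad
\E\Big[\sup_{0\le v\le u}|\sigma_{s+v}-\sigma_s|^2\,\Big|\,\cF_s\Big]
\le\varpi(u)
\eeq
for constants $b_+,\sigma_\pm$ and a function $\varpi$ with $\varpi(0+)=0$.
\medskip

The coefficients may depend on hidden variables and on the past. Every
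non-exploding scalar diffusion with locally bounded drift and continuous
positive noise amplitude satisfies (A). To see this, modify the coefficients
outside $U$ so that they are constant far away. The last condition then follows
from It\^o's formula and Doob's inequality, applied to smooth uniform
approximations of the amplitude.

Let $L$ be the sum of the semimartingale local times of $Y$ at the thresholds
\cite{revuz}, and let
\beq
\Lambda_t=\int_0^t\frac{dL_s}{\sigma_s}\;.
\eeq
For a stationary scalar diffusion with continuous density $\rho$ the occupation
formula gives $\E\Lambda_t=t\sum_{a\in\Gamma}\sigma(a)\rho(a)$.

\begin{theorem}
\label{thm:main}
Let $\tau\to0$, and assume (A) in (i)--(iii).

(i) There is a function $\eta(\tau)\to0$, depending only on
$\Gamma,r,b_+,\sigma_\pm,\varpi$, such that for all $t\ge\tau$
\beq
\label{eq:main}
\E\big|\sqrt\tau\,I(\tau,t)-\kappa\Lambda_t\big|\le(1+t)\,\eta(\tau)\;.
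\eeq
In particular $\sqrt\tau\,H^{(1)}(\tau,t)\to\kappa\,\E\Lambda_t$.

(ii) For $q=1-\theta\sqrt\tau$ with fixed real $\theta\ne0$,
\beq
\sqrt\tau\,H^{(q)}(\tau,t)\to\frac1\theta\ln\E e^{\theta\kappa\Lambda_t}\;.
\eeq

(iii) Suppose that, for every $s>0$, $Y$ visits $\Gamma$ during $[0,s]$ with
positive probability. Then for fixed $0<q<1$
\beq
\tau H^{(q)}(\tau,t)\to\frac{F(q)}{1-q}\,t\;.
\eeq

(iv) Let $Y$ be any process with continuous paths and $P(Y_s\in\Gamma)=0$ for
all $s$. Let $p_i(t)$ be the probability that it stays in the closure of cell
$i$ during $[0,t]$. Then for fixed $q>1$
\beq
\label{eq:qlarge}
H^{(q)}(\tau,t)\to\frac1{1-q}\ln\sum_ip_i(t)^q\;,
\eeq
which is finite unless all $p_i(t)$ vanish. The correlation entropy
$-\ln\mathcal C(\epsilon,\tau,t)$ has a finite limit for every process with
continuous paths.
\end{theorem}

\section{Time-continuous limit of the entropies}
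\label{sec:proofs}
Constants $c,C>0$ depend only on the data listed in
Theorem~\ref{thm:main}(i), unless a subscript shows a further dependence. The
symbol $o(1)$ refers to $\tau\to0$ at fixed block lengths. In
secs.~\ref{sec:short}--\ref{sec:window} it stands for a deterministic bound
which is uniform over all processes with the same data, and in particular over
initial laws.

The plan is to cut the word into blocks of $K$ symbols. A block $v$ which
straddles a threshold costs about $-\ln\mu_K(v)$. The cost of locating these
blocks is negligible for large $K$, and their number is measured by $\Lambda$.

\subsection{Short times and visits to the thresholds}
\label{sec:short}
\begin{lemma}
\label{lem:short}
Let $T$ be a stopping time and $u\le1$. The following holds on
$\{T<\infty\}$, conditionally on $\cF_T$.

(a) The probability of visiting two different thresholds during $[T,T+u]$ is at
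most $Cu$. If ${\rm dist}(Y_T,\Gamma)>r/4$, the same bound holds for the
probability of any visit.

(b) The $k$-th moment of $\Lambda_{T+u}-\Lambda_T$ is at most
$k!\,(C\sqrt u)^k$. If $Y_T\in\Gamma$, its mean is at least $c\sqrt u$.

(c) Let $T$ take countably many values, let $n$ be fixed, and let
$|Y_T-a|\le r/4$ with $a\in\Gamma$. Put $x=(Y_T-a)/(\sigma_T\sqrt\tau)$ and
$B_k=x+(W_{T+k\tau}-W_T)/\sqrt\tau$. With probability $1-o(1)$, for all
$1\le k\le n$, the point $Y_{T+k\tau}$ lies in the cell adjacent to $a$ on the
side $\sgn B_k$, and $(Y_{T+k\tau}-a)/(\sigma_T\sqrt\tau)=B_k+o(1)$. Moreover
\beq
\label{eq:meanL}
\E[\Lambda_{T+n\tau}-\Lambda_T\mid\cF_T]
=\sqrt\tau\Big(\int_0^n\phi_u(x)\,du+o(1)\Big)\;.
\eeq
\end{lemma}

\begin{prf}
By Doob's inequality, the oscillation of $Z$ on $[T,T+u]$ is less than $r/4$
except with probability $Cu$. In that case a path starting within $r/4$ of $a$
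has the increments of $Z$ and stays within $r/2$ of $a$. A path starting
farther from $\Gamma$ cannot reach it. This proves (a).

Choose a function which equals ${\rm dist}(y,\Gamma)$ within $r/2$ of $\Gamma$,
is smooth off $\Gamma$, and is constant outside a compact subset of $U$. For
$|Y_T-a|\le r/4$, the It\^o-Tanaka formula for this function and the preceding
paragraph give
\beq
\label{eq:tanaka}
\E[L_{T+u}-L_T\mid\cF_T]
=\E\big[\,|Y_T-a+Z_{T+u}-Z_T|\,\big|\,\cF_T\big]-|Y_T-a|+O(u)\;.
\eeq
The integral $\int_T^{T+u}\sigma\,dW$ has second moment at least $\sigma_-^2u$
and fourth moment at most $Cu^2$. By H\"older's inequality its mean modulus
lies between $c\sqrt u$ and $C\sqrt u$. For $Y_T\in\Gamma$ this gives both
bounds on the mean in (b), the lower one first for small $u$ and then by
monotonicity for $u\le1$. The upper bound extends to any $T$ by waiting for the
first visit to $\Gamma$. For the $k$-th moment, write the $k$-th power as $k!$
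times an integral over ordered times and condition successively.

For (c) put $u=n\tau$. The last condition in eq.~(\ref{eq:A}) holds also at
$T$, because $T$ takes countably many values. Therefore
\beq
\label{eq:couple}
\E\Big[\sup_{v\le u}|Z_{T+v}-Z_T-\sigma_T(W_{T+v}-W_T)|^2\,\Big|\,\cF_T\Big]
\le Cu\,(u+\varpi(u))=\tau\,o(1)\;.
\eeq
This gives the approximation by $B_k$. The signs agree with probability
$1-o(1)$ because the density of $B_k$ is bounded by one. Finally, by the
Cauchy-Schwarz inequality and (b), replacing $1/\sigma_s$ by $1/\sigma_T$ in
the increment of $\Lambda$ changes its mean by at most $C\sqrt{u\varpi(u)}$.
Now eq.~(\ref{eq:meanL}) follows from eqs.~(\ref{eq:tanaka}),
(\ref{eq:couple}) and $\E_x|B_n|-|x|=\int_0^n\phi_u(x)\,du$.
\end{prf}

Let $N(\ell)$ be the number of intervals $[i\ell,(i+1)\ell]$,
$0\le i\ell\le t$, during which $Y$ visits $\Gamma$.

\begin{lemma}
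\label{lem:count}
For $\ell\le1$ and $\beta>0$,
\beq
\E N(\ell)\le\frac{C(1+t)}{\sqrt\ell}\;,\qquad
\E e^{\beta\sqrt\ell N(\ell)}\le C_{\beta,t}\;,\qquad
\E e^{\beta\Lambda_t}\le C_{\beta,t}\;.
\eeq
\end{lemma}

\begin{prf}
Let $\chi_i$ indicate a visit during interval $i$. Lemma~\ref{lem:short}(b),
applied at the first such visit, gives
\beq
\label{eq:chi}
\sqrt\ell\,\E[\chi_i\mid\cF_{i\ell}]
\le C\,\E[\Lambda_{(i+2)\ell}-\Lambda_{i\ell}\mid\cF_{i\ell}]\;.
\eeq
Summation proves the first bound. Now let $\ell\le\delta\le1/4$ and form groups
of $\lceil\delta/\ell\rceil$ consecutive intervals. Within a group,
eq.~(\ref{eq:chi}) and Lemma~\ref{lem:short}(b) give
$\E[\sum_{j\ge i}\sqrt\ell\chi_j\mid\cF_{(i+1)\ell}]\le C\sqrt\delta$.
Use $(\sum\chi_j)^k\le k!\sum_{i_1\le\dots\le i_k}\chi_{i_1}\cdots\chi_{i_k}$
and condition successively. Given the past of the group, the $k$-th moment of
its sum $\sum\sqrt\ell\chi_j$ is then at most $k!\,(C\sqrt\delta)^k$.

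Choose $\delta$ with $\beta C\sqrt\delta\le1/2$. Each of the at most
$t/\delta+1$ groups contributes a factor of at most $2$ to the exponential
moment. For $\ell>\delta$ the number $N(\ell)$ is at most $t/\delta+1$. The
same grouping and Lemma~\ref{lem:short}(b) give the bound for $\Lambda_t$.
\end{prf}

\subsection{Block sums and local time}
Fix $K$ and let $V_i=(\omega_{iK+1},\dots,\omega_{(i+1)K})$. A non-constant
block is called \emph{simple} if it uses only two adjacent cells, and
\emph{wild} otherwise. A simple block is read as a mixed sign word $v$ and is
given the value $g(v)=-\ln\mu_K(v)$. On constant and wild blocks $g=0$. Let $G$
be the sum of $g(V_i)$ over the $\lfloor(m-1)/K\rfloor$ complete blocks of
$\omega$.

\begin{lemma}
\label{lem:lln}
For fixed $K$, $\ \E|\sqrt\tau\,G-\kappa_K\Lambda_t|\le(1+t)\,o(1)$.
\end{lemma}

\begin{prf}
Consider first Brownian motion sampled with step one, with a threshold at zero.
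The function $f(y)=\E_y\,g(\sgn(B_0,\dots,B_{K-1}))$ has Gaussian tails and
integral $K\kappa_K$, and $\E_xg(V_i)=\int\phi_{iK+1}(x-y)f(y)\,dy$. The
bounds $|\partial_x\phi_u|\le1/u$ and $|\partial_u\phi_u|\le u^{-3/2}$ show
that this differs from $\kappa_K\int_{iK}^{(i+1)K}\phi_u(x)\,du$ by at most
$C_K/(i+1)$. Hence for integers $R\ge2$
\beq
\label{eq:bm}
\sup_x\Big|\sum_{i<R}\E_xg(V_i)-\kappa_K\int_0^{RK}\phi_u(x)\,du\Big|
\le C_K\ln R\;.
\eeq

Return to $Y$, and put $\ell=RK\tau\le1$ and $e_0=0$. Let $T_j$ be the first
visit to $\Gamma$ at or after $e_{j-1}$. Let $s_j$ be the first multiple of
$K\tau$ at or after $T_j$, and let $e_j=s_j+\ell$. The intervals
$(T_j,T_j+\ell)$ are disjoint. By Lemma~\ref{lem:short}(b), the number $J$ of
indices with $T_j\le t$ therefore satisfies $\E J\le C(1+t)/\sqrt\ell$.

Let $\Delta_j$ be $\sqrt\tau$ times the sum of $g$ over the blocks ending in
$(e_{j-1},e_j]$, minus $\kappa_K(\Lambda_{e_j}-\Lambda_{e_{j-1}})$. Nothing is
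contributed before $T_j$. The contribution up to $s_j$ involves at most one
block and has conditional mean modulus at most $C_K\sqrt\tau$. For the
remainder, Lemma~\ref{lem:short}(c) at time $s_j$ and eq.~(\ref{eq:bm}) apply
if $Y_{s_j}$ is within $r/4$ of $\Gamma$. Otherwise its conditional mean is
$\sqrt\tau\,o(1)$ by parts (a) and (b). Thus
\beq
\big|\E[\Delta_j\mid\cF_{T_j}]\big|\le\sqrt\tau\,(C_K\ln R+o(1))\;,\qquad
\E[\Delta_j^2\mid\cF_{T_j}]\le C_{K,R}\,\tau\;.
\eeq
The variables $1_{\{T_j\le t\}}(\Delta_j-\E[\Delta_j\mid\cF_{T_j}])$ are
martingale differences, so that
\begin{align}
\E\Big|\sum_{j\le J}\Delta_j\Big|
&\le\sqrt\tau\,(C_K\ln R+o(1))\,\E J+(C_{K,R}\,\tau\,\E J)^{1/2}\nonumber\\
&\le(1+t)\Big(C_K\frac{\ln R}{\sqrt R}+o(1)\Big)\;.
\end{align}
The sum differs from $\sqrt\tau G-\kappa_K\Lambda_t$ only through at most $R+4$
blocks and the local time in $[t,t+2\ell]$. This difference has mean modulus at
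most $C_{K,R}\sqrt\tau$. Since $R$ is arbitrary, the lemma follows.
\end{prf}

\subsection{Shannon entropy}
\label{sec:shannon}
By Lemma~\ref{lem:short}(a), (c) and eq.~(\ref{eq:mu}), a simple block $v$ has
probability at most $(2\pi)^{-1/2}\mu_K(v)+o(1)$, given $\cF_{iK\tau}$. There
are finitely many blocks and their weights are positive. For small $\tau$ it
follows that
\beq
\label{eq:dom}
P(V_i=v\mid\cF_{iK\tau})\le
\begin{cases}
1&v\text{ constant,}\\ \mu_K(v)&v\text{ simple,}\\ CK\tau&v\text{ wild.}
\end{cases}
\eeq
Multiplication over the blocks gives the pointwise bound $I\ge G$.

An upper bound is obtained from a code. Call block $i$ \emph{active} if
$(\omega_{iK},V_i)$ is not constant. This requires a visit to $\Gamma$ during
$[iK\tau,(i+1)K\tau]$. The word is determined by three pieces of data.
\begin{enumerate}
\item The symbol $\omega_0$ and the fewer than $K$ symbols after the last
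complete block. They get the weight $(M+1)^{-K}$.
\item The set of active blocks. Regard the blocks as leaves of a binary tree of
minimal depth $p$. One bit states whether there is an active leaf. For every
inner vertex with an active leaf below it, two bits state which of its children
have this property. This is a prefix code of length at most
$1+2\sum_{j=1}^pN(2^jK\tau)$. Each bit gets the weight $1/2$.
\item The content $v$ of each active block. It gets the weight $1/(3M+3)$ if
$v$ is constant, $\mu_K(v)/(3MK)$ if it is simple, and $(M+1)^{-K}/3$ if it is
wild. By eq.~(\ref{eq:mu}) these weights sum to at most one.
\end{enumerate}
The product $Q(\omega)$ of all weights satisfies $\sum_\omega Q(\omega)\le1$
and
\beq
\label{eq:code}
-\ln Q(\omega)\le G+C_K(1+N_{\rm wild})+C\ln(2K)\sum_{j=0}^pN(2^jK\tau)\;,
\eeq
where $N_{\rm wild}$ is the number of wild blocks. Eq.~(\ref{eq:dom}) gives
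$\E N_{\rm wild}\le Ct$. Let $K\tau\le1$. A scale $\ell=2^jK\tau>1$ in the sum
satisfies $\ell\le2t$ and hence $N(\ell)\le3t/\ell$, so these scales together
contribute at most $6t$. The other scales form a geometric series by
Lemma~\ref{lem:count}. Gibbs' inequality $\E I\le\E[-\ln Q]$, the bound
$I\ge G$ and Lemma~\ref{lem:lln} now yield
\beq
\label{eq:K}
\E\big|\sqrt\tau\,I-\kappa_K\Lambda_t\big|
\le(1+t)\Big(\frac{C\ln(2K)}{\sqrt K}+o(1)\Big)\;.
\eeq
Apply this with two values of $K$ to Brownian motion started at a threshold,
for which $\E\Lambda_1>0$. It shows that $(\kappa_K)$ is a Cauchy sequence,
with $|\kappa-\kappa_K|\le C\ln(2K)/\sqrt K$. Since $\E\Lambda_t\le C(1+t)$ and
$K$ is arbitrary, eq.~(\ref{eq:K}) proves Theorem~\ref{thm:main}(i).

\subsection{R\'enyi orders close to one}
\label{sec:window}
Take $K=1$ in eq.~(\ref{eq:code}), so that $G=N_{\rm wild}=0$. With
$\ell_j=2^j\tau$ it gives
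\beq
-\sqrt\tau\ln Q\le C(1+t)
+C\sum_{j:\,\ell_j\le1}2^{-j/2}\sqrt{\ell_j}\,N(\ell_j)\;.
\eeq
By Lemma~\ref{lem:count} and Jensen's inequality with weights proportional to
$2^{-j/2}$, every exponential moment of the left side is bounded uniformly in
$\tau$. Write $P=P(\omega)$ and note that $\E[Q/P]\le1$. For $0<s\le1/2$,
H\"older's inequality gives
\beq
\E e^{sI}=\E\big[(Q/P)^sQ^{-s}\big]
\le\big(\E Q^{-s/(1-s)}\big)^{1-s}\le\E Q^{-2s}\;.
\eeq
Hence $\E e^{\beta\sqrt\tau I}\le C_{\beta,t}$ whenever
$0<\beta\sqrt\tau\le1/2$. The inequality
$|e^x-e^y|\le\min(1,|x-y|)(e^x+e^y)$, the Cauchy-Schwarz inequality and
eq.~(\ref{eq:main}) then give, for fixed real $\theta$ and fixed $t$,
\beq
\label{eq:exp}
\E\big|e^{\theta\sqrt\tau I}-e^{\theta\kappa\Lambda_t}\big|=o(1)\;.
\eeq
In view of eq.~(\ref{eq:renyi}) this proves Theorem~\ref{thm:main}(ii).

\subsection{R\'enyi orders below one}
Fix $0<q<1$ and write $\Sigma_\tau=\sum_\omega P(\omega)^q\ge1$. For small
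$\tau$, the $q$-th powers of the bounds in eq.~(\ref{eq:dom}) sum to at most
$M+2+Mz_K$. Hence $\Sigma_\tau\le(M+1)^K[(M+2)(1+z_K)]^{m/K}$ and
\beq
\label{eq:up}
\limsup_{\tau\to0}\frac\tau t\ln\Sigma_\tau
\le\liminf_{K\to\infty}\frac1K\ln(1+z_K)\;.
\eeq

For the converse, words have to be concatenated while the path is kept close to
a threshold. Call a sign word a \emph{core} if its first two letters differ and
its last two letters differ. Let $y_k$ be the sum of $\mu_k(w)^q$ over the
cores $w$ of length $k$. A mixed word is determined by the core between its
first and last sign change and by the position of that core. It weighs no more
than the core. Thus $z_K\le K\sum_{k\le K}y_k$ and
\beq
\label{eq:core}
\limsup_{K\to\infty}\frac1K\ln(1+z_K)
\le F_*:=\max\Big(0,\limsup_{k\to\infty}\frac1k\ln y_k\Big)\;.
\eeq

Let $k$ be large, $R=\lceil k^{2/3}\rceil$ and $n=R+k-1$. A path which realizes
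a core and has $|B_0|>R$ must cross zero in its first step. Such paths
contribute at most $\int_R^\infty P_0(B_1>x)\,dx\le\phi_1(R)$ to $\mu_k(w)$. By
reversibility the same holds for $|B_{k-1}|>R$. Also $\phi_R(y-x)\ge e^{-CR}$
for $|y|\le R$ and $|x|\le2R\sigma_+/\sigma_-$. For these $x$, after enlarging
$C$,
\beq
\label{eq:pi}
P_x\big(\sgn(B_R,\dots,B_n)=w,\ |B_n|\le R\big)\ge2\pi(w)\;,\qquad
\pi(w):=e^{-CR}\big(\mu_k(w)-e^{-R^2/2}\big)_+\;.
\eeq
For large $k$ one has $2^ke^{-qR^2/2}\le1$. Subadditivity of $x\mapsto x^q$
then gives $\sum_w\pi(w)^q\ge e^{-CR}(y_k-1)$.

For a threshold $a$ let $A_s$ be the event $|Y_s-a|\le2\sigma_+R\sqrt\tau$. By
Lemma~\ref{lem:short}(c) and eq.~(\ref{eq:pi}), the following holds for small
$\tau$. On $A_s$, given $\cF_s$, there is probability at least $\pi(w)$ that
the last $k$ of the next $n$ symbols form $w$ at the threshold $a$ and that
$A_{s+n\tau}$ occurs.

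Fix $0<\delta<t$. By hypothesis some threshold $a$ is visited before $\delta$
with positive probability. By Doob's inequality, $A_s$ then occurs at the next
sampling time with conditional probability at least $1/2$. So there is a
deterministic sampling time $s_0\le\delta+\tau$ with $P(A_{s_0})\ge c'\tau$,
where $c'>0$ does not depend on $\tau$. From $s_0$ on, repeat the step of the
last paragraph $\lfloor(m-1-s_0/\tau)/n\rfloor$ times. Ignoring the symbols
outside the cores can only decrease the sum of the $q$-th powers. If $y_k>1$,
this gives
\beq
\Sigma_\tau\ge(c'\tau)^q
\big[e^{-CR}(y_k-1)\big]^{\lfloor(m-1-s_0/\tau)/n\rfloor}\;.
\eeq
If $F_*>0$, let $\tau\to0$, then $\delta\to0$, and then $k\to\infty$ along a
sequence realizing $F_*$. Since $R/k\to0$, the result is
$\liminf(\tau/t)\ln\Sigma_\tau\ge F_*$. For $F_*=0$ this bound is trivial.
Together with eqs.~(\ref{eq:up}) and (\ref{eq:core}) it proves the existence of
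$F(q)$ and Theorem~\ref{thm:main}(iii).

It remains to derive eq.~(\ref{eq:critical}). By the result just proved and by
scaling, $F(q)$ is the exponential growth rate, per symbol, of
$\sum_\omega P_0(\omega)^q$ for the signs of $B_0,B_1,\dots$. Cut this sequence
into pieces of length $n$. Given the earlier signs, each piece starts from some
law $\nu$. For a lower bound, keep only paths with $|B_{jn}|\le\sqrt n$ for all
$j$. Then
\beq
\label{eq:sandwich}
\inf_{\nu\ {\rm on}\ [-\sqrt n,\sqrt n]}\ \sum_\omega
P_\nu\big(\omega,\,|B_n|\le\sqrt n\big)^q
\le e^{nF(q)}\le\sup_\nu\sum_\omega P_\nu(\omega)^q\;,
\eeq
where $\omega=\sgn(B_0,\dots,B_{n-1})$. The sum on the right is
$\E_\nu e^{(1-q)I}$. The sum on the left is at least
$\E_\nu[e^{(1-q)I};|B_n|\le\sqrt n]$.

Take $q=q_n=1-\theta/\sqrt n$ with $\beta=\theta\kappa\ge1$. Positivity of
$\kappa$ is shown independently in sec.~\ref{sec:kappa}. After rescaling to
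$t=1$, $\tau=1/n$, eq.~(\ref{eq:exp}) holds uniformly in $\nu$. It allows
$e^{(1-q)I}$ to be replaced by $e^{\beta L_1}$, where $L_1$ is the Brownian
local time at zero. Under $P_x$ the pair $(L_1,B_1)$ has, for $l>0$, the
density $(l+|x|+|y|)\,\phi_1(l+|x|+|y|)$ \cite{borodin}. Under $P_0$ the
variable $L_1$ has the law of $|B_1|$, and under $P_x$ it is stochastically
smaller. Hence $\E_xe^{\beta L_1}\le2e^{\beta^2/2}$. Restriction to
$l\in[\beta,\beta+1]$ gives
$\E_x[e^{\beta L_1};|B_1|\le1]\ge2e^{\beta^2}\phi_1(\beta+3)$ for $|x|\le1$.
Therefore
\beq
\frac{\beta^2}2-3\beta-5\le\liminf_n nF(q_n)\le\limsup_n nF(q_n)
\le\frac{\beta^2}2+\ln2\;.
\eeq
Here $n=\theta^2/(1-q_n)^2$, the function $F$ is non-increasing, and
$(1-q_{n+1})/(1-q_n)\to1$. Division by $\theta^2$ and $\theta\to\infty$ prove
eq.~(\ref{eq:critical}). Monotonicity then gives $F>0$ on $(0,1)$.

\subsection{R\'enyi orders above one}
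Let $\gamma_\tau=\max_{k<m-1}P(\omega_k\ne\omega_{k+1})$. If $\tau\to0$ and
$k\tau\to s$, both samples tend to $Y_s$, which is almost surely interior to a
cell. Compactness of $[0,t]$ thus gives $\gamma_\tau\to0$. A non-constant word
has probability at most $\gamma_\tau$, so all these words contribute at most
$\gamma_\tau^{q-1}\to0$ to $\sum P(\omega)^q$. The constant word $i$ has the
same probability as the event that all samples lie in the closed cell $i$. By
continuity of the paths this tends to $p_i(t)$, which proves
eq.~(\ref{eq:qlarge}).

In the same way $\mathcal C(\epsilon,\tau,t)$ tends to
$P(\sup_{s\le t}|Y_s-Y'_s|\le\epsilon)$. Countably many balls of radius
$\epsilon/2$ cover the space of continuous paths, and one of them has positive
probability. The limit is at least the square of this probability. This
completes the proof of Theorem~\ref{thm:main}.

\subsection{The value of $\kappa$}
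\label{sec:kappa}
Consider the two-sided Gaussian walk $(B_k)$ with $B_0$ distributed according
to Lebesgue measure. Restrict this measure to a sign change between $-1$ and
$0$, and normalize it to a probability $P^*$. The walk is recurrent, so $P^*$
is invariant under the shift to the next sign change; see \cite{mijatovic} for
this construction for general walks. The lengths $\lambda_j$ of the runs of
equal signs thus form a stationary sequence, with $\lambda_1$ the run starting
at time $0$. The absolute overshoots at the sign changes form a stationary
Markov chain with a positive transition density, and given this chain the
$\lambda_j$ are independent. Hence $(\lambda_j)$ is ergodic. Let $h_*$ be its
entropy per run.

The law of one run is explicit. Let $S_k=\max_{0\le j\le k}B_j$. The
unnormalized measure of $\{B_{-1}<0\le B_0,\dots,B_{k-1}\}$ is
\beq
\E_0\Big(\min_{1\le j\le k}B_j\Big)_+
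=\E_0\min_{1\le j\le k}B_j-\E_0\min_{0\le j\le k}B_j
=\E_0S_k-\E_0S_{k-1}=\frac1{\sqrt{2\pi k}}\;,
\eeq
by Kac's formula $\E_0S_k=\sum_{j=1}^k\E_0(B_j)_+/j$ \cite{kac}. Thus
$P^*(\lambda_1\ge k)=k^{-1/2}$, and $\lambda_1$ has the law of the integer part
of a variable with density $x^{-3/2}/2$ on $[1,\infty)$. The differential
entropy of this density is $3+\ln2$. Consequently
\beq
H(\lambda_1)=3+\ln2+\sum_kP^*(\lambda_1=k)\,d_k\;,
\eeq
where $d_k\ge0$ is the relative entropy of its conditional law on $[k,k+1]$
with respect to the uniform law. If $e^\psi$ is this conditional density, then
$\psi$ has oscillation $s_k=\frac32\ln(1+1/k)$. Hoeffding's lemma
\cite{hoeffding} gives $1=\E e^{-\psi}\le e^{-d_k+s_k^2/8}$, so
$d_k\le s_k^2/8$. Separating $k=1$, $k=2$ and $k\ge3$,
\beq
\label{eq:Hrun}
0\le H(\lambda_1)-3-\ln2
\le\tfrac9{32}\,(0.293\cdot0.481+0.130\cdot0.165+0.578\cdot0.083)<0.06\;.
\eeq

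The difference $H(\lambda_1)-h_*$ is the mutual information between $\lambda_1$
and the earlier runs. The earlier runs, $|B_{-1}|$, $|B_0|$ and $\lambda_1$
form a Markov chain in this order. So the difference is at most the mutual
information between $|B_{-1}|$ and $|B_0|$. Their joint density is
$e^{-(x+y)^2/2}$ on the positive quadrant, with differential entropy $1$. Each
marginal has second moment $2/3$. Its entropy is therefore at most that of the
corresponding half-Gaussian law, $\frac12\ln(\pi e/3)$. Hence
\beq
\label{eq:mutual}
0\le H(\lambda_1)-h_*\le\ln(\pi/3)\;.
\eeq

Finally, suppose that $\sgn(B_0,\dots,B_{n-1})$ has $J_n$ sign changes. Apart
from the first sign, this word determines the first $J_n$ run lengths and is
determined by the first $J_n+1$. The Shannon-McMillan-Breiman theorem holds for
ergodic sequences over a countable alphabet with finite one-symbol entropy
\cite{chung}. It gives $I/J_n\to h_*$ almost surely under $P^*$.

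Now rescale to $t=1$, $\tau=1/n$. For $K=2$ both mixed words have the same value
$g$, and $\kappa_2=g/\sqrt{2\pi}$. Lemma~\ref{lem:lln}, applied to the walk and
to its shift by one step, shows that $J_n/\sqrt n-\sqrt{2/\pi}\,\Lambda_1\to0$
in probability. Also $I/\sqrt n-\kappa\Lambda_1\to0$ by eq.~(\ref{eq:main}),
and $\Lambda_1$ converges in law to a strictly positive variable. Thus
$\kappa=\sqrt{2/\pi}\,h_*$, which is the Krengel entropy of the sign process.
Eqs.~(\ref{eq:Hrun}) and (\ref{eq:mutual}) give
\beq
2.9<\sqrt{2/\pi}\,\big(3+\ln(6/\pi)\big)\le\kappa
\le\sqrt{2/\pi}\,(3.06+\ln2)<3\;.
\eeq
This completes the proof of Theorem~\ref{thm:const}.

\section{Time-continuous entropies of model systems}
\label{sec:examples}
\subsection{Roessler and Lorenz systems (deterministic chaotic dynamics)}
Both vector fields are polynomial. The following statement applies to each
coordinate, on any compact invariant set.

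\begin{proposition}
\label{prop:det}
Let $Y$ be a real-analytic observable of a real-analytic flow, started from an
invariant probability measure with compact support. There are constants $N_t$
and $C_t$ with $H^{(q)}(\tau,t)\le N_t\ln(1/\tau)+C_t$ for all $q>0$ and small
$\tau$. If, with probability $p>0$, the path takes values strictly on both
sides of some threshold during $[0,t]$, then for $q\le1$
\beq
\liminf_{\tau\to0}\frac{H^{(q)}(\tau,t)}{\ln(1/\tau)}\ge p\;.
\eeq
\end{proposition}

\begin{prf}
Cover the support by finitely many closed balls near which the flow is analytic
up to time $t$. For each ball and threshold $a$, the pairs $(x,s)$ of initial
point and time $s\le t$ with $Y_s\ge a$ form a compact semianalytic set. By
Gabrielov's theorem, the fibres of a projection of such a set have a bounded
number of connected components (\cite{bierstone}, Theorem 3.14). So the cell
changes at most $N_t$ times along any orbit. At most $(M+1)[(M+1)m]^{N_t}$ words
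occur, which gives the upper bound.

By stationarity $P(\omega_k\ne\omega_{k+1})\le N_t/(m-1)$. Every non-constant
word therefore has information at least $\ln[(m-1)/N_t]$. These words have
total probability at least $p-o(1)$, and $H^{(q)}\ge H^{(1)}$ for $q\le1$.
\end{prf}

The divergence at $q=1$ agrees with \cite{marco}. If the cells are so small that
no orbit stays in a closed cell for a time $t$, and $P(Y_0\in\Gamma)=0$, then
eq.~(\ref{eq:qlarge}) shows that $H^{(2)}$ diverges as well.

\subsection{Lorenz system with noise (nonlinear stochastic dynamics)}
If white noise is added to the Lorenz equations and $x$ is observed, the drift
is proportional to $y-x$. It is unbounded near a threshold, so (A) fails. The
Shannon result nevertheless remains true.

\begin{proposition}
If $dY_s=b_s\,ds+\sqrt D\,dW_s$ with $D>0$ and $\E\int_0^tb_s^2\,ds<\infty$,
then $\E|\sqrt\tau I(\tau,t)-\kappa L_t/\sqrt D|\to0$.
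\end{proposition}

\begin{prf}
Let $P'$ be the law of the process without drift and with the same initial law.
Let $I'=-\ln P'(\omega)$. By Girsanov's theorem the relative entropy of the path
law $P$ with respect to $P'$ is at most
$\mathcal D=(2D)^{-1}\E\int_0^tb_s^2\,ds$ \cite{lehec}. Hence
$\E(I'-I)\le\mathcal D$. The negative part of $I'-I$ has mean at most
$\E[P'(\omega)/P(\omega)]\le1$, so $\E|I'-I|\le\mathcal D+2$.

Put $X=|\sqrt\tau I'-\kappa L_t/\sqrt D|$, a functional of the path. Since $P'$
satisfies (A), secs.~\ref{sec:shannon} and \ref{sec:window} give
$\E'e^{\beta X}\to1$ for every $\beta>0$. The entropy inequality
$\beta\,\E X\le\mathcal D+\ln\E'e^{\beta X}$ then shows that $\E X\to0$.
\end{prf}

The Lorenz vector field $\mathbf v$ satisfies
$\mathbf x\cdot\mathbf v(\mathbf x)\le C|\mathbf x|^2$, because the cubic terms
cancel. By Gronwall's inequality, finite initial second moments stay bounded on
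$[0,t]$, and the proposition applies for every noise strength $D>0$.

\subsection{Ornstein-Uhlenbeck process (linear stochastic dynamics)}
The stationary solution of $dY_s=-\alpha Y_s\,ds+\sqrt D\,dW_s$ has the density
$\rho(y)=\sqrt{\alpha/\pi D}\,e^{-\alpha y^2/D}$. It satisfies all hypotheses of
Theorem~\ref{thm:main}. In particular
\beq
\label{eq:ou}
H^{(1)}(\tau,t)\sim\kappa\,t\,\sqrt{\frac D\tau}\,\sum_{a\in\Gamma}\rho(a)\;.
\eeq
By stationarity the entropy rate
$h(\tau,t)=[H^{(1)}(\tau,t+\tau)-H^{(1)}(\tau,t)]/\tau$ lies between
$\lim_{t'\to\infty}H^{(1)}(\tau,t')/t'$ and $H^{(1)}(\tau,t)/(m\tau)$. Since
eq.~(\ref{eq:main}) holds for all $t$, it follows that
\beq
h(\tau,t)\sim\kappa\sqrt{\frac D\tau}\,\sum_{a\in\Gamma}\rho(a)
\qquad(0<t\le\infty)\;.
\eeq

Eq.~(\ref{eq:ou}) also holds for an infinite grid $\Gamma$ of spacing
$\epsilon$, which is the setting of the bound in \cite{marco}. The lower bound
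follows by discarding thresholds. For the upper bound, subadditivity reduces
the claim to the estimate $H^{(1)}\le C\tau^{-1/2}e^{-ca^2}$ for a single
threshold $a$, with constants depending only on $\alpha,D,t$.

To prove it, write $Y_s=e^{-\alpha s}(Y_0+B_{u(s)})$ with
$u(s)=D(e^{2\alpha s}-1)/2\alpha$ and $B$ started at zero, independent of $Y_0$.
Let $\ell\le2t$ and $B^*=\max_{s\le\ell}|B_{u(s)}|$. A visit to $a$ during
$[0,\ell]$ forces $Y_0$ into an interval determined by $B$. This interval has
length at most $C|a|\ell+2B^*$ and distance at least $|a|-B^*$ from zero. By the
Cauchy-Schwarz inequality and the Gaussian tail of $B^*$, the visit has
probability at most $C\sqrt\ell\,e^{-ca^2}$. Thus
$\E N(\ell)\le C\ell^{-1/2}e^{-ca^2}$. The binary word is determined by
$\omega_0$ and the tree code of sec.~\ref{sec:shannon} with $K=1$. The entropies
of $\omega_0$ and of the first bit are at most $Ce^{-ca^2}$. The expected number
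of remaining bits is at most $C\tau^{-1/2}e^{-ca^2}$, as required.

For a fine grid $\sum_a\rho(a)\sim1/\epsilon$, so the prefactor of $\tau^{-1/2}$
in eq.~(\ref{eq:ou}) is asymptotic to $\kappa t\sqrt D/\epsilon$.

At $q=2$, in contrast, the process stays in a cell with positive probability.
Both $H^{(2)}$ and the correlation entropy therefore have finite limits. For the
single threshold $a=0$, the time change above and L\'evy's arcsine law give
$p_\pm(t)=\pi^{-1}\arcsin e^{-\alpha t}$, and hence
\beq
\lim_{\tau\to0}H^{(2)}(\tau,t)
=-\ln\Big[\frac2{\pi^2}\arcsin^2\big(e^{-\alpha t}\big)\Big]\;.
\eeq
The growth at $q=2$ reported in \cite{holstein} thus cannot persist as
$\tau\to0$.

\section{Conclusion}
\label{sec:concl}
For a signal driven by white noise, the information in a finely sampled symbol
sequence is asymptotically $\kappa\Lambda_t/\sqrt\tau$. The finite quantity
which survives in continuous time is the local time at the cell boundaries.
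Under the hypotheses of Theorem~\ref{thm:main} and Proposition~\ref{prop:det},
the entropies behave as follows.

\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
 & analytic flow & noise\\
\hline
$0<q<1$ & of order $\ln(1/\tau)$ & $tF(q)/[(1-q)\tau]$\\
$q=1$ & of order $\ln(1/\tau)$ & $\kappa\,\E\Lambda_t/\sqrt\tau$\\
$q=1-\theta\sqrt\tau$ & $O(\ln(1/\tau))$ &
$\ln\E e^{\theta\kappa\Lambda_t}/(\theta\sqrt\tau)$\\
$q>1$ & eq.~(\ref{eq:qlarge}) & eq.~(\ref{eq:qlarge})\\
correlation entropy & finite limit & finite limit\\
\hline
\end{tabular}
\end{center}

Below $q=1$ the leading term is already produced by paths pinned to one
threshold. It depends neither on the drift, nor on the noise strength, nor on
the partition. Above $q=1$ only paths which never leave their cell contribute.
The same constant $\kappa$ fixes the Shannon prefactor, the scaling function of
the transition and the amplitude in eq.~(\ref{eq:critical}).

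The distinction of chaos and noise proposed in \cite{holstein} thus holds in a
modified form, as logarithmic against power-law growth at $q\le1$. This is an
asymptotic statement, and the limitations of tests at finite resolution
\cite{cencini} remain. The infimum over partitions of given diameter has not
been treated, nor has noise which enters only unobserved coordinates. Closed
forms for $\kappa$ and $F$ have not been found.

\end{document}
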